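\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\par\medskip\noindent{\sc Definition}.}{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\sc Notations}.}{\par\medskip}
\newenvironment{remk}{\par\medskip\noindent{\sc Remark}.}{\par\medskip}
\newenvironment{demo}{\par\medskip\noindent{\sc Proof}.}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On a theorem due to Arnaud}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Arnaud's theorem: in the cotangent bundle of a closed connected manifold, a Hamiltonian deformation of the zero section that is invariant by a Tonelli flow is a graph. We use a generating function and Brouwer's fixed point theorem, but no graph selector and no weak KAM theory.
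\end{abstract}

\tableofcontents

\section{Introduction}

G.~D.~Birkhoff discovered that the essential invariant curves of a conservative twist map of the annulus are graphs (see \cite{Bir}, \cite{He1}). The first analogues in higher dimension, such as those of M.~Herman \cite{He2} and of M.~Bialy and L.~Polterovich \cite{BP}, assume some recurrence of the dynamics on the invariant submanifold. M.-C.~Arnaud removed this assumption in \cite{Arn}. Our aim is to give a simpler proof of her result:

\begin{thm}\label{th1}
Let $H$ be a Tonelli Hamiltonian on the cotangent bundle of a closed connected manifold $M$. If a Lagrangian submanifold $N\subset T^*M$ is Hamiltonianly isotopic to the zero section and invariant by the flow of $H$, then the projection $N\to M$ is a diffeomorphism, and $N$ is the graph of an exact $1$-form.
\end{thm}

Here ``Tonelli'' means that $H$ is $C^2$, that $\frac{\partial^2H}{\partial p^2}$ is everywhere positive definite, and that $H$ is superlinear in the fibers. The last condition will not be used. We write the proof for a smooth $N$; the only change needed when $N$ is $C^1$ is given at the end of section \ref{chords}.

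The proof in \cite{Arn} starts from a graph selector $\Phi:M\to\R$, a Lipschitz function obtained from a generating function by a min-max (see \cite{Cha}, \cite{PPS}). With the help of the Aubry set and the Peierls barrier, $\Phi$ is shown to be both a positive and a negative weak KAM solution. The theorem was later extended to Lipschitz submanifolds by P.~Bernard and J.~Oliveira dos Santos \cite{BS}, to general closed exact Lagrangians by L.~Amorim, Y.-G.~Oh and J.~Oliveira dos Santos \cite{AOS}, and to time-periodic Hamiltonians by M.-C.~Arnaud and A.~Venturelli \cite{AV}. Versions for recurrent Lagrangians and for some $C^0$ Lagrangians are due to S.~Charfi \cite{Ch} and to S.~Charfi and I.~Trifa \cite{CT}. Some of these proofs need less weak KAM theory than the original one: for example, \cite{AV} works with dominated functions and calibrated curves, without the Aubry set. But they all construct a selector, establish its differentiability properties, and compare it with the action along the orbits of $H$. We do not reprove these extensions here.

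Our argument uses no selector and follows no orbit of $H$. It rests on a geometric fact (proposition \ref{propchord}): {\em if $N$ meets some fiber twice, then some vertical segment joining two points of $N$ is tangent to $N$ at one of its ends.} Strict convexity forbids such a segment when $N$ lies in a level of $H$, so that $N$ projects injectively. As the Tonelli condition is open, this remains true after a small tilt of $N$, which excludes vertical tangent vectors.

The only result of symplectic topology that we need is the existence of a generating function, due to J.-C.~Sikorav, which is also the starting point of \cite{Arn}. We borrow two classical ideas. The linking of the positive and negative spaces of a quadratic form underlies the min-max constructions of M.~Chaperon \cite{Cha} and C.~Viterbo \cite{Vit}; here it reduces to one application of Brouwer's theorem. Tilting the vertical direction to improve the regularity of an invariant graph is familiar from the theory of twist maps of the annulus. To our knowledge, the new point is proposition \ref{propchord}, which comes from pulling the generating function back from $M$ to $N$ itself.

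\section{A generating function}\label{generating}

\begin{nota}
We write $\pi:T^*M\to M$ for the projection, $\lambda=p\,dq$ for the Liouville form and $\omega=-d\lambda$. Hamilton's equations are $\dot q=\frac{\partial H}{\partial p}$, $\dot p=-\frac{\partial H}{\partial q}$, and $X_H$ is the corresponding vector field.
\end{nota}

We use Sikorav's theorem in the following standard form (see \cite{Sik}, \cite{Bru}, \cite{The}; it is stated in this way in \cite[\S 2.2]{AV}).

\begin{thm}[Sikorav]\label{sik}
Let $M$ be closed and let $N\subset T^*M$ be Hamiltonianly isotopic to the zero section. There exist a smooth function $S:M\times\R^k\to\R$ and a non-degenerate quadratic form $Q$ on $\R^k$ such that:
\begin{itemize}
\item $S(q,\xi)=Q(\xi)$ outside a compact set;
\item $0$ is a regular value of $\frac{\partial S}{\partial\xi}$, and $i_S(q,\xi)=\big(q,\frac{\partial S}{\partial q}(q,\xi)\big)$ defines a diffeomorphism from $\Sigma_S=\{\frac{\partial S}{\partial\xi}=0\}$ onto $N$.
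\end{itemize}
\end{thm}

We set $f=S\circ i_S^{-1}:N\to\R$. On $\Sigma_S$ we have $dS=\frac{\partial S}{\partial q}dq=i_S^*\lambda$, hence $df=\lambda_{|N}$.

\section{Vertical chords}\label{chords}

In this section, $N$ is any submanifold that is Hamiltonianly isotopic to the zero section. No invariance is assumed.

\begin{defin}
A {\em vertical chord} of $N$ is an ordered pair $(q,p)$, $(q,p')$ of distinct points of $N$ in the same fiber. It is {\em tangent} if the vertical vector $(0,p'-p)$ belongs to $T_{(q,p)}N$.
\end{defin}

\begin{prop}\label{propchord}
If $N$ has a vertical chord, then it has a tangent vertical chord.
\end{prop}

\subsection{An auxiliary function}

With $S$ and $f$ as in section \ref{generating}, we define $K:N\times\R^k\to\R$ by
$$K(x,\xi)=S(\pi(x),\xi)-f(x).$$
This smooth function replaces the comparison between $\Phi\circ\pi$ and $f$ that is made in the earlier proofs.

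\begin{lemma}\label{crit}
Assume that $N$ has no tangent vertical chord. Then every critical point $(x,\xi)$ of $K$ satisfies $x=i_S(\pi(x),\xi)$ and $K(x,\xi)=0$.
\end{lemma}

\begin{demo}
Write $x=(q,p)$. The equation $\frac{\partial K}{\partial\xi}=0$ means that $(q,\xi)\in\Sigma_S$, so that $i_S(q,\xi)=(q,p')$ is a point of $N$. As $df=\lambda_{|N}$, the equation $\frac{\partial K}{\partial x}=0$ reads
$$\forall v\in T_xN,\quad (p'-p)\cdot d\pi(v)=0.$$
In other words, $(0,p'-p)$ is $\omega$-orthogonal to the Lagrangian space $T_xN$, and hence belongs to it. Our assumption forces $p'=p$. Then $x=i_S(q,\xi)$ and $f(x)=S(q,\xi)$.
\end{demo}

\subsection{Proof of proposition \ref{propchord}}

Suppose that $N$ has no tangent vertical chord but contains two points $x\neq y$ with $\pi(x)=\pi(y)$. We name them so that $f(x)\leq f(y)$. By lemma \ref{crit}:
\begin{enumerate}
\item[(a)] $K$ has no critical value other than $0$;
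\item[(b)] there is no $\xi$ such that $(x,\xi)$ and $(y,\xi)$ are both critical points of $K$.
\end{enumerate}

We endow $N\times\R^k$ with the product of a Riemannian metric and the Euclidean one, and we set
$$Z=\frac{\nabla K}{\sqrt{1+\|\nabla K\|^2}},\qquad \rho=dK\cdot Z.$$
As $\|Z\|\leq1$, the flow $(g_t)$ of $Z$ is complete. The function $\rho$ is non-negative and vanishes only at the critical points of $K$. It tends to $+\infty$ as $\|\xi\|\to\infty$, uniformly on $N$, because $\frac{\partial K}{\partial\xi}=dQ(\xi)$ for large $\xi$.

We push $(x,\xi)$ up and $(y,\xi)$ down by the flow, and we estimate in two ways the gap
$$D(t,\xi)=K(g_t(x,\xi))-K(g_{-t}(y,\xi)),\qquad t\geq0.$$

\medskip\noindent
{\em The gap becomes large for every $\xi$.} Since $\pi(x)=\pi(y)$, we have
$$D(t,\xi)=f(y)-f(x)+\int_0^t\big(\rho(g_s(x,\xi))+\rho(g_{-s}(y,\xi))\big)\,ds.$$
By (b), the integrand is positive at $s=0$, so that $D(1,\xi)>0$. As the flow has speed at most $1$, we also have $D(1,\xi)\to+\infty$ when $\|\xi\|\to\infty$. Hence $D(1,\cdot)$ has a positive minimum $2\varepsilon$.

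By (a), the proper function $\rho$ is positive on the closed set $\{|K|\geq\varepsilon\}$, and so it is bounded below there by some $\delta>0$. For $s\geq1$ we have $D(s,\xi)\geq2\varepsilon$, and therefore at least one of the points $g_s(x,\xi)$, $g_{-s}(y,\xi)$ lies in this set. We obtain
\begin{equation}\label{lower}
\forall t\geq1,\ \forall\xi\in\R^k,\quad D(t,\xi)\geq\delta(t-1).
\end{equation}

\medskip\noindent
{\em At each time, the gap is bounded for some $\xi$.} Let $\R^k=E_+\oplus E_-$ be an orthogonal splitting with $Q\geq0$ on $E_+$ and $Q\leq0$ on $E_-$, and let $P_\pm:N\times\R^k\to E_\pm$ be the projections. The number $C=\sup|K-Q|$ is finite. Fix $t>0$ and define $F:\R^k\to\R^k$ by
$$F(\xi)=P_+(g_t(x,\xi))+P_-(g_{-t}(y,\xi)).$$
As $\|Z\|\leq 1$, the continuous map $\xi\mapsto\xi-F(\xi)$ takes its values in the closed ball of center $0$ and radius $2t$. By Brouwer's theorem, it has a fixed point $\xi$. Then $F(\xi)=0$, which means that
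$$g_t(x,\xi)\in N\times E_-\quad\text{and}\quad g_{-t}(y,\xi)\in N\times E_+.$$
We have $K\leq C$ on the first set and $K\geq-C$ on the second. Hence $D(t,\xi)\leq2C$, which contradicts (\ref{lower}) when $t$ is large.\hfill$\square$

\begin{remk}
When $N$ is only $C^1$, the generating function is $C^2$ (this is the setting of \cite[\S 2.2]{AV}) and $K$ is $C^1$. We then give $N$ a compatible smooth structure and use a pseudo-gradient. Let $Y_0=\beta(\xi)\nabla Q/\|\nabla Q\|$, where $\beta:\R^k\to[0,1]$ is smooth, vanishes on a large ball and equals $1$ near infinity. For each regular point of $K$, some smooth compactly supported vector field $Y$ satisfies $dK\cdot Y\geq0$ everywhere and $dK\cdot Y>0$ near this point. Countably many of these fields $Y_1,Y_2,\dots$ suffice for all the regular points, and we rescale them so that $\sum_{j\geq1}\|Y_j\|_{C^1}\leq1$. The $C^1$ field $Z=\frac12\sum_{j\geq0}Y_j$ has all the properties used above. The rest of the paper is unchanged.
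\end{remk}

\section{Proof of theorem \ref{th1}}

Let $H$ and $N$ be as in the theorem. The field $X_H$ is tangent to the Lagrangian submanifold $N$, so that $dH=\omega(X_H,\cdot)$ vanishes on $TN$. As $N$ is diffeomorphic to $M$, it is connected, and $H$ is constant on $N$. This is the only use that we make of the invariance.

\subsection{Absence of vertical chords}

\begin{prop}\label{inj}
If $N$ is Hamiltonianly isotopic to the zero section and some Tonelli Hamiltonian $H$ is constant on $N$, then $\pi_{|N}$ is injective.
\end{prop}

\begin{demo}
Otherwise, proposition \ref{propchord} gives a tangent vertical chord $(q,p)$, $(q,p')$. As $H$ is constant on $N$, we have
$$H(q,p')=H(q,p)\quad\text{and}\quad\frac{\partial H}{\partial p}(q,p)\cdot(p'-p)=0.$$
Since $p'\neq p$, this contradicts the strict convexity of $H(q,\cdot)$.
\end{demo}

\subsection{Absence of vertical tangent vectors}

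\begin{prop}\label{imm}
Under the same hypotheses, $\pi_{|N}$ is an immersion.
\end{prop}

\begin{demo}
Suppose that a non-zero vertical vector is tangent to $N$ at $x_0$. We work in a cotangent chart, where $x_0=(q_0,p_0)$. On a curve of $N$ tangent to this vector, we find points $x_n=(q_n,p_n)$ tending to $x_0$ such that
$$p_n\neq p_0\quad\text{and}\quad r_n=\frac{\|q_n-q_0\|}{\|p_n-p_0\|}\longrightarrow0.$$
There is a symmetric matrix $A_n$ of norm $r_n$ such that $A_n(p_n-p_0)=q_0-q_n$: take $r_n$ times the identity or $r_n$ times a suitable orthogonal reflection.

Fix a smooth function $\chi$ with compact support in the chart and equal to $1$ on a ball $B$ centered at $x_0$. Let $\psi_n$ be the time-one map of the Hamiltonian
$$G_n(q,p)=\tfrac12\,\chi(q,p)\,\langle A_n(p-p_0),p-p_0\rangle.$$
In $B$, its equations are $\dot q=A_n(p-p_0)$, $\dot p=0$. Hence $\psi_n$ fixes $(q_0,p_0)$ and, as soon as $x_n\in B$, it sends $x_n$ to $(q_0,p_n)$, the orbit being a segment contained in $B$. Thus $\pi$ is not injective on $\psi_n(N)$.

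On the other hand, $G_n\to0$ in the $C^\infty$ topology. So $H\circ\psi_n^{-1}$ tends to $H$ in the $C^2$ topology on the support of $\chi$, and it equals $H$ elsewhere. For large $n$, it is therefore a Tonelli Hamiltonian. It is constant on $\psi_n(N)$, which is Hamiltonianly isotopic to the zero section. This contradicts proposition \ref{inj}.
\end{demo}

\subsection{Conclusion}

Theorem \ref{th1} now follows:
\begin{itemize}
\item by propositions \ref{inj} and \ref{imm}, $\pi_{|N}$ is an injective local diffeomorphism; its image is open and compact and $M$ is connected, so it is a diffeomorphism onto $M$;
\item its inverse is a $1$-form $\alpha$ whose graph is $N$, and $\alpha=\alpha^*\lambda=d(f\circ\alpha)$ is exact.\hfill$\square$
\end{itemize}

\end{document}
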